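# The signed mean-field vortex model with superlinear nucleation and measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence of entropy solutions of the Chapman–Rubinstein–Schatzman model for a sign-changing vortex density in a bounded domain, with vortices nucleated at the boundary. Chemetov proved this in the plane for bounded data and nucleation laws of sublinear growth. In the plane we allow quadratic growth, and slightly more, for data in $L^p$ with $p>1$. We allow every subquadratic growth for an arbitrary finite signed measure. The physical law, which grows linearly, is covered in every dimension. The solutions are bounded for positive times, with a sharp rate as $t\downarrow0$.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^2$ domain with boundary $\Gamma$ and outer normal $\mathbf n$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. The model of [4, 5] is

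$$\omega_t+\operatorname{div}(|\omega|v)=0,\qquad v=-\nabla h,\qquad -\Delta h+h=\omega\quad\text{in }Q,\qquad h=a\quad\text{on }\Sigma, \tag{1}$$

with $\omega(0)=\omega_0$ and $\omega=b(t,x,\partial_{\mathbf n}h)$ on the inflow part of $\Sigma$. We assume that $b(t,x,z)$ is measurable in $(t,x)$ and continuous in $z\ne0$, and that

$$a\in L^\infty(0,T;W^{2,\infty}(\Gamma)),\qquad |b(t,x,z)|\le B(1+|z|)^\kappa. \tag{2}$$

In the physical nucleation law, $|b|$ is proportional to $(|\nabla h|-J)_+$, where $|\nabla h|^2=z^2+|\nabla_\Gamma a|^2$. It has $\kappa=1$.

Write $\xi_\pm=\max(\pm\xi,0)$, $\operatorname{sgn}_+=1_{(0,\infty)}$, $\operatorname{sgn}_-=-1_{(-\infty,0)}$, and

$$q_k^\pm(\xi)=\operatorname{sgn}_\pm(\xi-k)(|\xi|-|k|),\qquad z=\partial_{\mathbf n}h,\qquad \beta=b(t,x,z).$$

**Definition.** An *entropy solution* is a function $\omega$, bounded on $(\tau,T)\times\Omega$ for each $\tau>0$, such that, with $h$ and $v$ given by (1),

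$$\int_Q\Big[(\omega-k)_\pm\varphi_t+q_k^\pm(\omega)\,v\cdot\nabla\varphi-|k|\operatorname{sgn}_\pm(\omega-k)(\omega-h)\varphi\Big]+\int_\Sigma|z|(\beta-k)_\pm\varphi\ge0 \tag{E}$$

for both signs, all $k\in\mathbb R$ and all $0\le\varphi\in C_c^1((0,T)\times\overline\Omega)$. It is a *bounded solution with datum* $\omega_0$ if also $\omega\in L^\infty(Q)$ and $\omega(t)\to\omega_0$ in $L^1$ as $t\downarrow0$.

This is the usual entropy formulation of the inflow condition [16, 12]. Taking $|k|$ large shows that (1) holds in distributions, and we use the representative of $\omega$ that is weakly continuous in time.

For a bounded solution, (E) extends to test functions not vanishing at $t=0$, with the extra term $\int(\omega_0-k)_\pm\varphi(0)$. Adding the two inequalities and using $|z|\le\|v\|_\infty$ shows that a bounded solution is a weak solution in the sense of [6, Definition 1].

**Theorem.** *There is $\kappa_*=\kappa_*(\Omega)>1+2/n$ such that the following holds for every $T>0$ and all $a,b$ satisfying (2) with $\kappa<\kappa_*$.*

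**(a)** *For every $\omega_0\in L^\infty(\Omega)$ there is a bounded solution with datum $\omega_0$.*

**(b)** *If $\omega_0\in L^p(\Omega)$, $1\le p<\infty$, and $\kappa(1-p/n)<1$, there is an entropy solution in $L^\infty(0,T;L^p)$ with $\omega(t)\to\omega_0$ in $L^p$.*

**(c)** *If $\omega_0$ is any finite signed measure on $\Omega$ and $\kappa<n/(n-1)$, there is an entropy solution in $L^\infty(0,T;L^1)$ with $|\omega|v\in L^1(Q)$. As $t\downarrow0$, $\omega(t)\to\omega_0$ and $|\omega(t)|\to|\omega_0|$ against functions in $C(\overline\Omega)$.*

*These solutions satisfy $\limsup_{t\downarrow0}t\|\omega(t)\|_\infty\le1$, with equality if $\omega_0$ has a nonzero singular part.*

### Earlier results and what is new

- Chemetov [6, Theorem 1] proved existence for $n=2$, $\omega_0\in L^\infty$ and $\kappa<1$. Remark 1 there says that the physical case $\kappa=1$ cannot be obtained, and asks about $L^p$ solutions.
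- Chemetov and Arruda [7] treat $L^p$ solvability. I have not been able to consult their exact hypotheses, and I do not claim $L^p$ solvability as such as new.
- Inflow problems were solved for $\omega\ge0$ in [3], and in one dimension in [11].
- Measure data and the decay rate $1/t$ are known for nonnegative densities; see [13, 2].
- For signed densities, Masmoudi and Zhang [15] treat $W^{1,p}$ and Hölder data in the whole plane. Ambrosio, Mainini and Serfaty [1] work with signed measures, but their limit equation contains an error term. Mainini [14] treats a two-species model without annihilation.

To my knowledge, two things are new.

1. The range $1\le\kappa<\kappa_*$ for signed densities. It goes past $1+2/n$, the exponent that is scaling-critical for the energy $\|h\|_{H^1}^2$.
2. Existence for arbitrary signed measures, for the exact equation. This appears to be new even for $b=0$.

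I do not claim uniqueness, or that $\kappa_*$ is optimal.

The first point rests on a weighted energy estimate that does not involve $b$ (Section 6). The second rests on the monotonicity of an oscillation defect, and on the fact that singular mass saturates the bound $1/t$ and so cannot oscillate (Section 3). The defect itself goes back to DiPerna [9] and was used by Perthame and Dalibard [17] and in [6]. One-sided mollification at the boundary is used as in [12].

## 2. Preliminaries

Differential inequalities are meant in distributions. In the proofs, statements about times hold almost everywhere, and limits as $t\downarrow0$ are essential limits. Constants $c,c_i$ depend only on $\Omega$. All conditions on $\kappa$ in the theorem hold at $\kappa=1$, so we assume $\kappa\ge1$. Put

$$d(x)=\operatorname{dist}(x,\Gamma),\qquad Z(t)=1+\|h(t)\|_{W^{1,\infty}}.$$

Let $G$ be the Dirichlet Green function of $1-\Delta$. Then $h=h_a+u$ with $u=G\omega$, where $h_a$ depends only on $a$ and lies in $L^\infty(0,T;W^{2,p})$ for all $p<\infty$. Note that $\operatorname{div}v=\omega-h$.

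With $r=|x-y|$ and $\ell=r+d(x)+d(y)$, we have the classical bounds

$$\frac{G(x,y)}{d(x)}+|\nabla_xG(x,y)|\le c\,\frac{d(y)}{r^{n-1}\ell}. \tag{3}$$

See [18, 8] for the Laplacian. They pass to $1-\Delta$ by comparison and local elliptic estimates.

The $W^{2,p}$ estimates and the Aubin–Lions lemma give the following fact.

**(C)** If $\omega^j\rightharpoonup\omega$ weakly-$*$ in $L^\infty(I\times\Omega)$ and $\partial_t\omega^j$ is bounded in $L^2(I;H^{-1})$, then $G\omega^j\to G\omega$ in $C(\overline I;C^1(\overline\Omega))$.

**Lemma 1.** *Let $\omega$ be a bounded solution.*

*(i) For $1\le p<\infty$ and Lipschitz $\phi\ge0$ on $\overline\Omega$,*

$$\frac d{dt}\int|\omega|^p\phi+(p-1)\int|\omega|^{p+1}\phi\le\int|\omega|^p\big(|v||\nabla\phi|+(p-1)|h|\phi\big)+\int_\Gamma|z||\beta|^p\phi. \tag{4}$$

*(ii) If $|\beta|,|h|\le\Lambda$ during $(s,t)$, then $\|\omega(t)\|_\infty\le\Lambda+(t-s)^{-1}$. If $s=0$, then also $\|\omega(t)\|_\infty\le\Lambda+\|\omega_0\|_\infty$.*

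*Proof.* (i) Add (E) with the upper sign at $k\ge0$ and (E) with the lower sign at $-k$. For $p=1$ take $k=0$. For $p>1$ integrate against $p(p-1)k^{p-2}dk$.

(ii) Let $H(\tau)=\Lambda+(\tau-s+\delta)^{-1}$ with $1/\delta>\|\omega\|_{L^\infty(Q)}$. For the second claim let $H=\Lambda+\|\omega_0\|_\infty$ instead. In both cases $H'+H(H-\Lambda)\ge0$.

Take $0\le\theta\in C_c^\infty((0,\infty))$. Test (E) with $\theta(k-H(\tau))$ times a function of $\tau$, and integrate in $k$. The boundary term vanishes, and

$$\frac d{d\tau}\iint\theta(k-H)(\omega-k)_+\,dk\,dx\le-\iint_{k<\omega}\theta(k-H)\,[H'+k(\omega-h)]\,dk\,dx\le0.$$

The integral on the left tends to $0$ as $\tau\downarrow s$. Hence $\omega\le H$. The bound $\omega\ge-H$ is symmetric. ∎

## 3. Absence of oscillations

Let $\nu=(\nu_{t,x})$ be a measurable family of probability measures on $\mathbb R$, with supports uniformly bounded for $t\ge\tau$, for each $\tau>0$. Write $\langle\cdot\rangle$ for the average in $\xi$, and define $h,v,z,\beta$ from $\omega=\langle\xi\rangle$.

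We call $\nu$ a *measure-valued solution* if (E) holds with the integrand over $Q$ replaced by

$$\langle(\xi-k)_\pm\rangle\varphi_t+\langle q_k^\pm\rangle v\cdot\nabla\varphi-|k|\langle\operatorname{sgn}_\pm(\xi-k)(\xi-h)\rangle\varphi.$$

By one-sided limits in $k$, it suffices to check this for a dense set of $k$.

Put $F(k)=\nu((k,\infty))$ and

$$\rho_\pm=\langle\xi_\pm\rangle,\qquad D_+=\int_0^\infty F(1-F)\,dk,\qquad D_-=\int_{-\infty}^0F(1-F)\,dk,\qquad D=D_++D_-.$$

Then $0\le D_\pm\le\rho_\pm$, and $D=0$ exactly when $\nu$ is a Dirac mass. With $\Psi(\xi,\xi')=1_{\xi>\xi'}(|\xi|-|\xi'|)$, we have

$$\langle\nu\otimes\nu,(\xi-\xi')_+\rangle=D,\qquad\langle\nu\otimes\nu,\Psi\rangle=D_+-D_-.$$

In particular $D\le\langle|\xi-k|\rangle$ for every $k$.

**Proposition 2.** *For every measure-valued solution, $t\mapsto\int_\Omega D\,dx$ is nonincreasing.*

*Proof. Step 1: a boundary trace.* Each point of $\overline\Omega$ lies in a ball $U$ for which there is a smooth, compactly supported probability density $\varrho$ with

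$$(\overline U\cap\overline\Omega)+\delta\operatorname{supp}\varrho\subset\Omega\quad\text{for all small }\delta>0.$$

Put $\varrho_\delta=\delta^{-n}\varrho(\cdot/\delta)$, and $\nu^\delta_{t,x}=\int\varrho_\delta(y-x)\nu_{t,y}\,dy$ for $x\in\Gamma\cap U$. Along a sequence $\delta\to0$, fixed from now on, $\nu^\delta$ converges weakly-$*$ to a family $\bar\nu$ of probability measures.

For $0\le\chi\in C_c^\infty((0,T)\times U)$ define

$$\varphi^{\rm in}(t,y)=\int_\Omega\chi(t,x)\varrho_\delta(y-x)\,dx,\qquad\varphi^{\rm out}(t,y)=\int_{\mathbb R^n\setminus\Omega}\chi(t,x)\varrho_\delta(y-x)\,dx.$$

Their sum tends to $\chi$ in $C^1$. The function $\varphi^{\rm in}$ has compact support in $Q$, and

$$\nabla\varphi^{\rm in}=\int_\Omega\nabla\chi\,\varrho_\delta(y-x)\,dx-\int_\Gamma\chi\,\mathbf n\,\varrho_\delta(y-x)\,dS_x.$$

Insert each function in (E) and let $\delta\to0$, using that $v$ is Hölder continuous in $x$ and $v\cdot\mathbf n=-z$. From $\varphi^{\rm in}$ we find:

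$$\text{(E) holds for }\chi\text{ with its boundary term replaced by }\int_\Sigma z\langle\bar\nu,q_k^\pm\rangle\chi. \tag{5}$$

From $\varphi^{\rm out}$, and continuity in $k$, we find that almost everywhere

$$z\langle\bar\nu,q_k^\pm\rangle\le|z|(\beta-k)_\pm\quad\text{for all }k. \tag{6}$$

*Step 2: the sign of the boundary flux.* Bars denote quantities computed from $\bar\nu$. We claim that

$$z(\bar D_+-\bar D_-)\le0. \tag{7}$$

Suppose $z>0$. The upper sign in (6) with $k=\beta_+$ shows that $\bar\nu$ is supported in $(-\infty,\beta_+]$. If $\beta>0$, the lower sign with $k=\beta$ then gives $\langle\bar\nu,\beta-|\xi|\rangle\le0$. So in all cases $\beta_+\le\bar\rho_++\bar\rho_-$. Since $\bar F$ is nonincreasing,

$$\bar D_+\le\bar F(0)(\beta_+-\bar\rho_+)\le\bar F(0)\,\bar\rho_-\le\bar D_-.$$

The case $z<0$ follows by the reflection $(\xi,\beta)\mapsto(-\xi,-\beta)$.

*Step 3: doubling of variables.* Use the test function $\chi(t,x)\varrho_\delta(y-x)\theta(t-s)$, where $\theta$ is a mollifier.

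- In the variables $(t,x)$, apply (5) with the upper sign and $k=\xi'$. Integrate against $\nu_{s,y}(d\xi')\,ds\,dy$.
- In the variables $(s,y)$, apply (E) with the lower sign and $k=\xi$. There is no boundary term. Integrate against $\nu_{t,x}(d\xi)\,dt\,dx$.

Add the results. Both entropies equal $(\xi-\xi')_+$ and both fluxes equal $\Psi$, so the derivatives of $\theta$ cancel. The zero-order terms sum to

$$1_{\xi>\xi'}\big[|\xi|(\xi'-h(s,y))-|\xi'|(\xi-h(t,x))\big]=-2\xi_+\xi'_--\Psi\,h(t,x)+O(|h(t,x)-h(s,y)|).$$

The derivatives of $\varrho_\delta$ give the term

$$\chi\,\theta\,\Psi\,(v(s,y)-v(t,x))\cdot\nabla\varrho_\delta(y-x).$$

Let $\theta$ tend to the Dirac mass, and then let $\delta\to0$. In the last term put $y=x+\delta e$. The difference quotients of $v$ converge in $L^2$, and $\int e_j\partial_i\varrho\,de=-\delta_{ij}$. So this term contributes $-\chi(D_+-D_-)\operatorname{div}v$.

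The other interior terms converge by continuity of translations in $L^1$. The boundary term $\int_\Sigma\chi z\langle\bar\nu\otimes\nu^\delta,\Psi\rangle$ converges by the definition of $\bar\nu$. Since $\operatorname{div}v=\rho_+-\rho_--h$, the terms containing $h$ cancel, and we obtain

$$\int_Q\big[D\chi_t+(D_+-D_-)v\cdot\nabla\chi\big]\ge\int_Q\chi\big[2\rho_+\rho_-+(D_+-D_-)(\rho_+-\rho_-)\big]-\int_\Sigma\chi z(\bar D_+-\bar D_-).$$

The bracket on the right is at least $\rho_+(\rho_--D_-)+\rho_-(\rho_+-D_+)\ge0$. By (7), the whole right side is nonnegative. Summing over a partition of unity in $x$ proves the proposition. ∎

**Proposition 3.** *Let $f\in L^1(\Omega)$, and let $\sigma$ be a finite signed measure on $\Omega$ that is singular with respect to Lebesgue measure. Let $\nu$ be a measure-valued solution such that*

$$\limsup_{t\downarrow0}\int\phi\langle|\xi-k|\rangle\,dx\le\int\phi|f-k|\,dx+\int\phi\,d|\sigma| \tag{8}$$

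*for all $k$ and all $0\le\phi\in C^1(\overline\Omega)$. If $\sigma\ne0$, assume also that $Z\in L^1(0,T)$ and that $\operatorname{supp}\nu_{t,x}\subset[-N(t),N(t)]$ with $\limsup_{t\downarrow0}tN(t)\le1$. Then $\nu=\delta_\omega$ almost everywhere, and*

$$\limsup_{t\downarrow0}\int\phi\langle|\xi-f(x)|\rangle\,dx\le\int\phi\,d|\sigma|. \tag{9}$$

*Proof.* Approximating $f$ by a continuous function, we find a smooth partition of unity $(\phi_i)$ and constants $k_i$ with $\sum_i\int\phi_i|f-k_i|$ as small as we like. Applying (8) to $\phi\phi_i$ and $k_i$ gives (9). If $\sigma=0$, it follows that $\int D\,dx\to0$, and Proposition 2 gives $D=0$.

Now let $\sigma\neq0$. Fix $\phi\in C_c^1(\Omega)$ with $0\le\phi\le1$. Write $\rho=\rho_+$ and $L\zeta=\zeta_t+\operatorname{div}(\zeta v)$.

By (E) with $k=0$, we have $L\rho=-m$ for a nonnegative Radon measure $m$ on $Q$. The norm $\|\rho(t)\|_1$ is bounded by (8), and $Z\in L^1$. Testing with $\phi$ therefore shows that $\phi m$ has finite mass. Hence

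$$\int_{(0,\tau)\times\Omega}\phi\,dm+\int_0^\tau\!\!\int\rho\,(2|h|\phi+|v||\nabla\phi|)\longrightarrow0\quad\text{as }\tau\downarrow0. \tag{10}$$

*Step 1: a renormalized inequality.* For $0<t<\tau$ put

$$\zeta=\min\Big\{\rho,\ \frac{1-t\rho}{\tau}\Big\}.$$

Then $|\zeta|\le\rho$ and $\zeta\le1/\tau$. Where the second entry is the smaller one, $1/\tau\le2\rho$. Also

$$L(1-t\rho)=-\rho_--h+tm\le|h|+\tau m.$$

We claim that

$$L\zeta\le m+2|h|\rho\quad\text{in }(0,\tau)\times\Omega. \tag{11}$$

To prove this, mollify $\rho$ in space and then, on a much finer scale, in time. Locally in $Q$, $\rho$ is bounded and $v$ belongs to $L^1_tW^{1,1}_x$. So the commutator lemma [10, Lemma II.1] gives smooth $\rho^i\to\rho$ in $L^1_{\rm loc}$ and $0\le m^i\rightharpoonup m$ with

$$L\rho^i=-m^i+e^i,\qquad e^i\to0\ \text{ in }L^1_{\rm loc}.$$

Define $\zeta^i$ from $\rho^i$. On both branches of the minimum, the chain rule gives

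$$L\zeta^i\le m^i+2|h|\rho^i+|e^i|+\tau^{-1}|\rho-\rho^i|.$$

Letting $i\to\infty$ proves (11).

*Step 2: $\zeta$ does not see the singular mass.* For $\psi\in C^1(\overline\Omega)$ with $0\le\psi\le1$, (9) gives

$$\limsup_{s\downarrow0}\int\phi\min\{\rho(s),1/\tau\}\le\frac1\tau\int\psi+\int\phi|f|+\int(1-\psi)\,d|\sigma|.$$

Since $\sigma$ is singular, $\psi$ can be chosen to make the first and last terms arbitrarily small. With (10) and (11), this yields

$$\int\phi\,\zeta(t)\le\int\phi|f|+o(1)\quad\text{as }\tau\downarrow0,\text{ uniformly for }t\in(0,\tau). \tag{12}$$

*Step 3: $\zeta$ controls the defect.* Fix $\delta>0$. For small $\tau$ and $\tau/2<t<\tau$, the bound on the support gives

$$D_+\le\min\Big\{\rho,\ \frac{1+\delta}t-\rho\Big\}\le2\zeta+4\delta\rho.$$

The second inequality is clear if $\zeta=\rho$. Otherwise $1/\tau\le2\rho$, and $0\le(1+\delta-t\rho)/t\le2\zeta+2\delta/\tau$.

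Thus $\limsup_{t\downarrow0}\int\phi D_+\le2\int\phi|f|$. The same argument with $\rho_-$ and $-v$ applies to $D_-$. Using (9) with $1-\phi$, we get

$$\limsup_{t\downarrow0}\int D\le4\int\phi|f|+\int(1-\phi)\,d|\sigma|.$$

Since $\sigma$ is singular, $\phi$ can be chosen to make the right side arbitrarily small. Proposition 2 now gives $D=0$. ∎

We will verify (8) as follows. Suppose that $\nu$ has uniformly bounded support and satisfies (E) with the initial term for some $\omega_0\in L^\infty$. Testing with approximations of $\phi(x)1_{[0,t]}$ gives

$$\int\phi\langle|\xi-k|\rangle(t)\le\int\phi|\omega_0-k|+C_{\phi,k}\int_0^t\Big[Z\Big(1+\int_\Omega\langle|\xi|\rangle\Big)+\int_\Gamma|z|(1+|\beta|)\Big]. \tag{13}$$

## 4. Bounded nucleation laws

For $n=2$ the next statement is essentially contained in [6]. We prove it because we need the form (E).

**Proposition 4.** *If $b$ is bounded and $\omega_0\in L^\infty$, there is a bounded solution with datum $\omega_0$.*

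*Proof.* Let $\Lambda$ bound $|a|$, $|b|$ and $|\omega_0|$. Fix $\mu\in(0,1)$ and put $g(\xi)=(\xi^2+\mu^2)^{1/2}$.

Given $\tilde\omega$ with $|\tilde\omega|\le\Lambda$, compute $h,v,z,\beta$ from $\tilde\omega$. The maximum principle gives $|h|\le\Lambda$. The linear problem

$$\omega_t+g'(\tilde\omega)v\cdot\nabla\omega+g(\tilde\omega)(\omega-h)=\mu\Delta\omega,\qquad\mu\partial_{\mathbf n}\omega=|z|(\beta-\omega),\qquad\omega(0)=\omega_0$$

has bounded coefficients. It therefore has a unique weak solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, with norm bounded independently of $\tilde\omega$. Testing with $(\omega-\Lambda)_+$ and $(\omega+\Lambda)_-$ and using Gronwall's lemma gives $|\omega|\le\Lambda$.

The map $\tilde\omega\mapsto\omega$ is compact in $L^2(Q)$. It is also continuous, because the coefficients, including $|z|\beta$, converge boundedly in measure when $\tilde\omega$ converges. Schauder's theorem gives a fixed point $\omega^\mu$, which solves

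$$\omega_t+\operatorname{div}(g(\omega)v)=\mu\Delta\omega.$$

Let $\eta$ be smooth and convex with $\eta(k)=\eta'(k)=0$, and put $q(\xi)=\int_k^\xi\eta'g'$. Then $|q|\le\eta$, so on $\Sigma$

$$zq(\omega)+|z|\eta'(\omega)(\beta-\omega)\le|z|\eta(\beta).$$

Testing the equation with $\eta'(\omega)\varphi$, where $0\le\varphi\in C^1_c([0,T)\times\overline\Omega)$, therefore gives

$$\int_Q\big[\eta\varphi_t+q\,v\cdot\nabla\varphi-(g\eta'-q)(\omega-h)\varphi\big]+\int\eta(\omega_0)\varphi(0)+\int_\Sigma|z|\eta(\beta)\varphi\ge\mu\int_Q\nabla\omega\cdot\nabla(\eta'(\omega)\varphi).$$

The choice $\eta=\xi^2$ shows that $\mu\|\nabla\omega^\mu\|_{L^2(Q)}^2\le C$. Hence the right side is at least $-C\sqrt\mu$, and (C) applies.

Let $\nu$ be a Young measure of $\omega^\mu$ as $\mu\to0$. Pass to the limit, and then let $\eta'\to\operatorname{sgn}_\pm(\cdot-k)$ boundedly and pointwise. This shows that $\nu$ is a measure-valued solution and satisfies (E) with the initial term. By (13) and Proposition 3 with $\sigma=0$, we have $\nu=\delta_\omega$ and $\omega(t)\to\omega_0$ in $L^1$. ∎

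## 5. Short-time estimates

**Proposition 5.** *Let $1\le p<\infty$ and $\kappa(1-p/n)<1$. Let $\omega$ be a bounded solution with $\|\omega_0\|_p\le A$. There are $t_0>0$, $\gamma\in[0,1)$ and $C$, depending only on $\Omega,T,a,B,\kappa,p,A$, such that for $0<s<t<t_0$,*

$$\|\omega(t)\|_p^p\le\|\omega_0\|_p^p+Ct^{1-\gamma},\qquad Z(t)^\kappa+\int_\Gamma|z|(1+|\beta|)^p\le Ct^{-\gamma}, \tag{14}$$

$$\|\omega(t)\|_\infty\le(t-s)^{-1}+Cs^{-\gamma}. \tag{15}$$

*If $p>n$, then $\gamma=0$.*

*Proof.* Choose exponents as follows:

- if $p<n$, let $\alpha=1-p/n$ and $\bar p=p(n-1)/(n-p)$;
- if $p=n$, let $\alpha=1/(2\kappa)$ and $\bar p=1+p\kappa$;
- if $p>n$, let $\alpha=0$ and $\bar p=1+p\kappa$.

Put $\gamma=\alpha\kappa<1$. Then

$$\|G\omega\|_{W^{1,\infty}}\le C\|\omega\|_p^{1-\alpha}\|\omega\|_\infty^\alpha,\qquad\|\partial_{\mathbf n}G\omega\|_{L^{\bar p}(\Gamma)}\le C\|\omega\|_p.$$

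The first bound follows from (3) and Hölder's inequality, after splitting the integral at a suitable radius when $p<n$. For $p>1$, the second follows from the $W^{2,p}$ estimate and the trace theorem. For $p=1$, it follows from (3) and

$$\int_\Gamma d(y)|x-y|^{-n}\,dS_x\le c. \tag{16}$$

By (4), $\|\omega(t)\|_p^p$ is bounded by the continuous function

$$I(t)=\|\omega_0\|_p^p+\int_0^t\Big[(p-1)Z\|\omega\|_p^p+\int_\Gamma|z||\beta|^p\Big].$$

Let $t_1\le\min(1,T)$ be maximal with $I(t_1)\le A^p+1$. Put $R=1+\sup_{t<t_1}t\|\omega(t)\|_\infty$, which is finite.

On $(0,t_1)$ we have $Z(t)\le C(R/t)^\alpha$. Lemma 1(ii) on $(t/2,t)$ gives $R\le3+CR^\gamma$. Hence $R\le C$ and $Z\le Ct^{-\alpha}$. Consequently

$$\int_\Gamma(1+|z|)^{1+p\kappa}\le Ct^{-\alpha(1+p\kappa-\bar p)_+}\le Ct^{-\gamma},$$

because for $p<n$ we have $\alpha(1+p\kappa-\bar p)=1-p(1-\gamma)\le\gamma$.

Thus $I'\le Ct^{-\gamma}$ on $(0,t_1)$. This bounds $t_1$ from below and proves (14). Lemma 1(ii) then gives (15). ∎

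## 6. The global estimate

For $0<\varepsilon\le1/8$ put $w=d^{-\varepsilon}$ and

$$Y=\int\omega^2d^2w,\qquad X=\int|\omega|^3d^2w,\qquad P=\int|\omega||v|^2w,\qquad M=\int|\omega|w.$$

Then $M\le c\|\omega\|_2$ and $\|d\,\omega\|_3^3\le cX$. The constants $c,c_i$ do not depend on $\varepsilon$.

### 6.1 Two elliptic lemmas

**Lemma 6.** *For $\omega\in L^\infty$ and $u=G\omega$, we have $\|u\|_{W^{1,3}}\le c\|d\,\omega\|_3$. Moreover, for every $\delta>0$,*

$$\|u\|_3^3\le\delta\|d\,\omega\|_3^3+C(\Omega,\delta)\int|\omega||\nabla u|^2.$$

*Proof.* Hardy's inequality gives $\|\omega\|_{W^{-1,3}}\le c\|d\,\omega\|_3$. The first claim is then the $W^{1,3}$ estimate for the Dirichlet problem.

If the second claim fails, there are $\omega_j$ with $\|u_j\|_3=1$, $\|d\,\omega_j\|_3$ bounded, and $\int|\omega_j||\nabla u_j|^2\to0$. The $u_j$ are bounded in $W_0^{1,3}\cap W^{2,3}_{\rm loc}$. Along a subsequence, $u_j\to u$ in $L^3\cap W^{1,3}_{\rm loc}$ and $\omega_j\rightharpoonup u-\Delta u$ in $L^3_{\rm loc}$. Therefore

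$$(u-\Delta u)|\nabla u|^2=0.$$

Since $\Delta u=0$ almost everywhere on $\{\nabla u=0\}$, we get $-\Delta u+1_{\{\nabla u\ne0\}}u=0$. As $u\in H^1_0$, this forces $u=0$, contradicting $\|u\|_3=1$. ∎

Define the weighted potential and the weighted energy by

$$\psi(x)=\int G(x,y)\max\{w(x),w(y)\}\,\omega(y)\,dy,\qquad\mathcal E=\frac12\int\omega\psi.$$

**Lemma 7.** *The map $\omega\mapsto\psi$ is bounded from $L^\infty$ to $H_0^1$. For each $\omega\in L^\infty$ there is a function $W\ge0$ such that*

$$|\nabla\psi-w\nabla u|\le\varepsilon w(|\nabla u|+cW),\qquad\int|\omega|W^2w\le cX. \tag{17}$$

*Moreover, $\mathcal E\ge-c_0\varepsilon Y$.*

*Proof.* Let

$$K(x,y)=\frac{(d(x)d(y))^{1/2}}{r^{n-1}\ell},\qquad W(x)=\int K(x,y)|\omega(y)|\,dy.$$

*Step 1: the bound on $W$.* We first show that

$$\int K(x,y)\,d(y)^{s-1}dy\le c\,d(x)^s\qquad(|s|\le1/4). \tag{18}$$

Where $r<d(x)/2$, both $d(y)$ and $\ell$ are comparable to $d(x)$. This region contributes at most $c\,d(x)^s$.

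For $R\ge d(x)/2$ we have $\int_{\Omega\cap B(x,2R)}d^{s-1/2}\le cR^{n+s-1/2}$. So the annulus $R\le r<2R$ contributes at most $c\,d(x)^{1/2}R^{s-1/2}$. Summing over dyadic $R$ proves (18).

Hölder's inequality and (18) with $s=0$ give

$$W(x)^3\le c\int K(x,y)\,d(y)^2|\omega(y)|^3dy.$$

By the symmetry of $K$ and (18) with $s=-\varepsilon$, it follows that $\int W^3w/d\le cX$. Hence

$$\int|\omega|W^2w\le X^{1/3}\Big(\int W^3w/d\Big)^{2/3}\le cX.$$

*Step 2: a bound on $u/d$.* Let $\bar x$ be a boundary point nearest to $x$, and let $e=(x-\bar x)/d(x)$. We claim that

$$\big|G(x,y)/d(x)-e\cdot\nabla_xG(x,y)\big|\le cK(x,y).$$

If $r\le4d(x)$, then $d(y)\le5d(x)$ and the claim follows from (3).

If $r>4d(x)$, then in $\Omega\cap B(x,r/2)$ the function $G(\cdot,y)$ solves the homogeneous equation, vanishes on $\Gamma$, and is at most $c\,d(y)r^{1-n}$. By the local $C^{1,1/2}$ estimate up to the boundary, its gradient varies along the segment $[\bar x,x]$ by at most

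$$c\,d(x)^{1/2}d(y)r^{-n-1/2}\le cK(x,y).$$

Since $G(x,y)/d(x)$ is the mean of $e\cdot\nabla G(\cdot,y)$ on this segment, the claim follows. Integrating against $\omega$ gives

$$|u|/d\le|\nabla u|+cW. \tag{19}$$

*Step 3: the gradient of $\psi$.* We have $\psi=wu+\int G(x,y)(w(y)-w(x))_+\,\omega(y)\,dy$. Therefore

$$\nabla\psi-w\nabla u=u\nabla w+\int_{d(y)<d(x)}\big[(w(y)-w(x))\nabla_xG-G\,\nabla w(x)\big]\omega(y)\,dy.$$

Here $|\nabla w|=\varepsilon w/d$, so (19) bounds the first term on the right. For the integral we use

$$\lambda^\varepsilon-1\le2\varepsilon\lambda^{1/2}\qquad(\lambda\ge1). \tag{20}$$

With $\lambda=d(x)/d(y)$, (20) and (3) bound the square bracket by $c\varepsilon w(x)K(x,y)$. This proves (17).

The same bounds give $|\psi-wu|\le c\varepsilon\,w\,d\,W$. Since $W\le c\|\omega\|_\infty$, we obtain $|\psi|/d+|\nabla\psi|\le cw\|\omega\|_\infty$. Thus $\psi\in H_0^1$, with the asserted bound.

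*Step 4: the lower bound.* Put $\lambda=\max\{d(x)/d(y),\,d(y)/d(x)\}$. Then

$$\max\{w(x),w(y)\}=\sqrt{w(x)w(y)}\;\lambda^{\varepsilon/2}.$$

The kernel $G(x,y)\sqrt{w(x)w(y)}$ is positive semidefinite. By (20), $\lambda^{\varepsilon/2}-1\le2\varepsilon\lambda^{1/4}$. With $V=|\omega|\,d\sqrt w$, (3) gives

$$-\mathcal E\le c\varepsilon\iint K\lambda^{1/4}\frac{V(x)V(y)}{\sqrt{d(x)d(y)}}\le c\varepsilon\int V(x)^2\int\frac{K\lambda^{1/4}}{d(y)}\,dy\,dx\le c_0\varepsilon Y.$$

The second inequality uses symmetry and the arithmetic–geometric mean inequality. The last uses (18) with $s=\pm1/4$. ∎

### 6.2 An estimate independent of the nucleation law

**Proposition 8.** *There is $\varepsilon=\varepsilon(\Omega)\in(0,1/8]$ such that every bounded solution satisfies, for almost all $s<t$,*

$$Y(t)+\int_s^tX\le C\Big(1+\|\omega(s)\|_\infty^2+\int_s^t\|\omega\|_2\Big), \tag{21}$$

*where $C$ depends only on $\Omega$, $T$ and $a$.*

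*Proof.* Use (4) with $p=2$ and $\phi=d^2w$, which vanishes on $\Gamma$:

$$Y'+X\le2\int\omega^2|v|\,d\,w+\int\omega^2|h|\,d^2w\le2\sqrt{XP}+cX^{2/3}\|h\|_3.$$

Thus $Y'+\frac12X\le4P+c\|u\|_3^3+C$. Apply Lemma 6 with $\delta$ small, and use $|\nabla u|\le|v|+C$. This gives

$$Y'+\tfrac14X\le c_1P+C(1+M). \tag{22}$$

The kernel defining $\psi$ is symmetric, and $\psi\in L^\infty(0,T;H^1_0)$. Mollifying (1) in time and testing with the mollified $\psi$ therefore gives, in the limit,

$$\mathcal E'=\int|\omega|\,v\cdot\nabla\psi.$$

Since $\nabla u=-v-\nabla h_a$, (17) and Young's inequality yield

$$\mathcal E'\le-(1-\varepsilon)P+C\sqrt{PM}+c\varepsilon\sqrt{PX}\le-\tfrac12P+c_2\varepsilon^2X+CM. \tag{23}$$

Fix $\varepsilon$ so small that $2c_1c_2\varepsilon^2\le\frac18$ and $2c_0c_1\varepsilon\le\frac12$. By (22), (23) and Lemma 7,

$$(Y+2c_1\mathcal E)'+\tfrac18X\le C(1+M),\qquad\tfrac12Y\le Y+2c_1\mathcal E\le c\|\omega\|_\infty^2.$$

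Integrating in time proves (21). ∎

### 6.3 Closing the estimate

Keep this $\varepsilon$ and put $\vartheta=(n-\varepsilon)/(n+2-\varepsilon)$. Define $\kappa_*$ by

$$\kappa_*\vartheta+\tfrac12(1-\vartheta)(\kappa_*-2)_+=1.$$

Since $\vartheta<n/(n+2)$ and $1+2/n\le2$, we have $\kappa_*>1+2/n$. For $n=2$, $\kappa_*=2+\varepsilon/(3-\varepsilon)$.

**Proposition 9.** *Let $\kappa<\kappa_*$, and let $\omega$ be a bounded solution with $|\omega|\le N_0$ during $(t_0/2,t_0)$. Then $|\omega|\le C$ during $(t_0/2,T)$, where $C$ depends only on $\Omega,T,a,B,\kappa,t_0,N_0$.*

*Proof.* Choose $p\in(1,2]$ so close to $1$ that $e=(p\kappa-2)_+$ satisfies

$$\kappa\vartheta+\tfrac12(1-\vartheta)e<1. \tag{24}$$

Pick $s\in(t_0/2,3t_0/4)$ from which (4) and (21) may be integrated. With essential suprema over $(s,T)$, define the finite quantities

$$S=1+\sup Y+\int_s^TX,\qquad N=1+\sup\|\omega\|_\infty,\qquad\bar Z=\sup Z.$$

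*Step 1: $S\le C\bar Z^e$.* For $x\in\Gamma$, (3) and Hölder's inequality give

$$|\partial_{\mathbf n}u(x)|^3\le c\Big(\int\frac{d(y)^{\varepsilon/2}}{r^n}dy\Big)^2\int\frac{d(y)}{r^n}\,|\omega(y)|^3d(y)^{2-\varepsilon}\,dy.$$

The first factor is bounded because $d(y)\le r$. By (16), $\int_\Gamma|\partial_{\mathbf n}u|^3\le CX$. Hence

$$\int_s^T\!\!\int_\Gamma|z||\beta|^p\le C\bar Z^e\int_s^T\!\!\int_\Gamma(1+|z|)^3\le C\bar Z^eS.$$

Now use (4) with $\phi=1$, Young's inequality, and the bound $\|h\|_3^3\le C(1+X)$ from Lemma 6. Since $p+1\le3$, we get

$$\int_s^T\!\!\int|\omega|^{p+1}\le C\bar Z^eS.$$

Since $p+1\ge2$, (21) gives $S\le C(\bar Z^eS)^{1/2}$. Thus $S\le C\bar Z^e$.

*Step 2: interpolation.* Split the Green integral at $r=\lambda$. By (3), the Cauchy–Schwarz inequality and $d(y)^\varepsilon\ell^{-2}\le r^{\varepsilon-2}$,

$$|u|+|\nabla u|\le cN\lambda+cY^{1/2}\Big(\int_{r>\lambda}r^{\varepsilon-2n}dy\Big)^{1/2}\le cN\lambda+cS^{1/2}\lambda^{(\varepsilon-n)/2}.$$

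Optimizing in $\lambda$ gives $\bar Z\le CN^\vartheta S^{(1-\vartheta)/2}$.

*Step 3: conclusion.* The hypothesis for $t<t_0$, and Lemma 1(ii) for $t\ge t_0$, give $N\le C\bar Z^\kappa$. Therefore

$$\bar Z\le C\bar Z^{\kappa\vartheta+(1-\vartheta)e/2}.$$

By (24), $\bar Z\le C$, and then $N\le C$. ∎

## 7. Proof of the theorem

Take $p=n+1$ in case (a) and $p=1$ in case (c). Let $\omega_0=f\,dx+\sigma$ be the Lebesgue decomposition of the datum.

**Approximation.** Let $b^j$ and $f^j$ be the truncations of $b$ and $f$ at $\pm j$. Put $\omega_0^j=f^j+\sigma^j$, where $\sigma^j$ is the restriction to $\Omega$ of a mollification of $\sigma$ at scale $1/j$. Then $\omega_0^j\to\omega_0$ in distributions and $\|\omega_0^j\|_p\le\|\omega_0\|_p$, with the total variation norm in case (c). For $0\le\phi\in C^1(\overline\Omega)$,

$$\limsup_j\int\phi|\omega_0^j-k|\le\int\phi|f-k|+\int\phi\,d|\sigma|. \tag{25}$$

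Proposition 4 gives bounded solutions $\omega^j$ for the data $(a,b^j,\omega_0^j)$. All $b^j$ satisfy (2) with the same constants, so (14) and (15) hold uniformly in $j$.

By (15) and Proposition 9, the $\omega^j$ are uniformly bounded on $(\tau,T)\times\Omega$ for every $\tau>0$. In case (a) we have $\gamma=0$, and the second bound of Lemma 1(ii) makes them uniformly bounded on all of $Q$. Taking $s=\lambda t$ in (15), letting $t\downarrow0$ and then $\lambda\downarrow0$, we also obtain

$$\limsup_{t\downarrow0}\ t\sup_j\|\omega^j(t)\|_\infty\le1. \tag{26}$$

**Passage to the limit.** A subsequence generates a Young measure $\nu$ with mean $\omega$. By (C), $h^j$, $v^j$ and $z^j$ converge uniformly for $t\ge\tau$. Hence

$$|z^j|(\beta^j-k)_\pm\to|z|(\beta-k)_\pm$$

boundedly and almost everywhere for $t\ge\tau$. Where $z=0$, this follows from the factor $|z^j|$.

For all but countably many $k$, we have $\nu_{t,x}(\{k\})=0$ almost everywhere. For those $k$ we can pass to the limit in (E). So $\nu$ is a measure-valued solution.

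By (13) and (14),

$$\int\phi|\omega^j(t)-k|\le\int\phi|\omega_0^j-k|+C_{\phi,k}\,t^{1-\gamma}\qquad(t<t_0).$$

Together with (25), this gives (8). The other hypotheses of Proposition 3 follow from (14) and (26). Thus $\nu=\delta_\omega$, and $\omega$ is an entropy solution. The uniform bounds give $\omega\in L^\infty(0,T;L^p)$, $|\omega|v\in L^1(Q)$ and $\limsup_{t\downarrow0}t\|\omega(t)\|_\infty\le1$.

**The initial datum.** For $\phi\in C_c^1(\Omega)$, (1) and (14) give

$$\Big|\int(\omega^j(t)-\omega_0^j)\phi\Big|\le C_\phi t^{1-\gamma}.$$

So $\omega(t)\to\omega_0$ in distributions. Also, (14) gives $\limsup_{t\downarrow0}\|\omega(t)\|_p\le\|\omega_0\|_p$.

For $p>1$, these two facts imply convergence in $L^p$. In case (c), they imply convergence of $\omega(t)$ and $|\omega(t)|$ against $C(\overline\Omega)$. If $p=1$ and $\sigma=0$, convergence in $L^1$ is (9). Weak continuity in time and lower semicontinuity of norms remove the exceptional times.

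**Sharpness of the rate.** Suppose that $\sigma\ne0$ and that $t\|\omega(t)\|_\infty\le1-\delta$ for some $\delta>0$ and all small $t$. Then the function $\zeta$ in the proof of Proposition 3 satisfies $\zeta\ge\delta\rho/2$ for $\tau/2<t<\tau$. Apply (12) for both signs and let $\tau\downarrow0$:

$$\frac\delta2\int\phi\,d|\omega_0|\le2\int\phi|f|\qquad\text{for all }\phi\in C_c^1(\Omega),\ 0\le\phi\le1.$$

This makes $\omega_0$ absolutely continuous, a contradiction. ∎
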